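\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\id}{\mathrm{id}}
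\newcommand{\tp}{^{\mathsf T}}

\title{Weighted Homogeneity of Generalized Einstein Polynomials:\\
A Short Proof of Toric and Multinomial Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang recently classified the bivariate Laurent polynomials that satisfy the
generalized Einstein condition of Di Scala and Sombra.  From this he deduced
that projectively induced K\"ahler--Einstein metrics on compact toric
manifolds are products of Fubini--Study metrics, and that finitely supported
exponential families with conjugate Jeffreys prior are products of
multinomial families.  We give a short proof of all three results.  First, a
translation of any one variable makes a generalized Einstein polynomial
weighted homogeneous, and the commutators of the resulting Euler relations
factor it into affine forms.  This works in any number of variables.  Second,
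the geometric theorem follows from a Taylor expansion at one fixed point.
Third, the statistical theorem follows by exchanging one point of an affine
basis.  We use no classification of polygons or polytopes, no uniqueness
theorem for K\"ahler--Einstein metrics, and no completion of Einstein germs.
\end{abstract}

\section{Introduction}

Fix $d\ge1$, a finite set $A\subset\R^d$ contained in no affine hyperplane,
and positive numbers $c_a$, $a\in A$.  Write
\[
 Z(\theta)=\sum_{a\in A}c_ae^{\langle a,\theta\rangle},\qquad \psi=\log Z.
\]
The subject of this paper is the equation
\begin{equation}
 \det\nabla^2\psi(\theta)
 =C\exp\{\langle b,\theta\rangle-\lambda\psi(\theta)\}
 \qquad(\theta\in\R^d),
 \label{eq:main}
\end{equation}
with constants $C>0$, $b\in\R^d$, and $\lambda\in\R$.

To a geometer, \eqref{eq:main} is the Einstein equation for a torus-invariant
metric pulled back from projective space.  Complete K\"ahler--Einstein
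submanifolds of projective space are conjectured to be homogeneous
\cite{LZ18}.  The toric case was studied in low dimensions in
\cite{ALZ12,MS22,MS26}, and for several infinite families in \cite{DS26}.

To a statistician, \eqref{eq:main} says that the Jeffreys prior of the
exponential family with cumulant function $\psi$ is conjugate in the sense of
Diaconis and Ylvisaker \cite{DY79}.  The problem of finding all such families
goes back to Casalis \cite{Cas96}.

Huang \cite{Hua26} solved the toric problem and the finite-support problem.
His proof classifies certain polynomials in two variables, passes through
polytopes and K\"ahler geometry to reach higher dimensions, and derives the
statistical theorem from the geometric one.  We classify the polynomials
directly in every dimension, by a shorter argument, and then read off each
application separately.  Our statements are lettered as in \cite{Hua26}.
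Theorem~\ref{thm:A} for $d=2$, Theorem~\ref{thm:B}, Corollary~\ref{cor:C},
and Theorem~\ref{thm:D} are Huang's results.  What is new is the proof,
together with the greater generality of Theorem~\ref{thm:A}.

\subsection{Generalized Einstein polynomials in any number of variables}

Put $\partial_i=\partial/\partial x_i$ and $\Theta_i=x_i\partial_i$.  For a
nonzero Laurent polynomial $p$ in $x_1,\ldots,x_d$, let
\[
 \mu(p)=p^{d+1}\det(\Theta_i\Theta_j\log p)_{1\le i,j\le d}.
\]
This is again a Laurent polynomial.  The \emph{generalized Einstein
condition} (GEC) of Di Scala and Sombra \cite{DS26} asks that $\mu(p)$ divide
some power of $p$ in the Laurent ring.  We say that $p$ has a
\emph{unimodular vertex} if, for some $v\in\Z^d$ and some basis
$u_1,\ldots,u_d$ of $\Z^d$,
\begin{equation}
 \{v,v+u_1,\ldots,v+u_d\}\subset\supp(p)
 \subset v+\Z_{\ge0}u_1+\cdots+\Z_{\ge0}u_d.
 \label{eq:vertex}
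\end{equation}
The hypothesis of unimodular support in \cite{DS26,Hua26} requires this at
every vertex of the Newton polytope.

\begin{mainthm}[Classification in every rank]
\label{thm:A}
Suppose that $p\in\C[\Z^d]$ has a unimodular vertex and satisfies GEC.  After
multiplication by a monomial and an integral monomial change of coordinates,
\begin{equation}
 p=K\prod_{j=1}^k\Bigl(1+\sum_{i\in I_j}\gamma_ix_i\Bigr)^{m_j},
 \label{eq:product}
\end{equation}
where $I_1,\ldots,I_k$ is a partition of $\{1,\ldots,d\}$, the $m_j$ are
positive integers, and $K,\gamma_i\in\C^*$.  Conversely,
\eqref{eq:product} implies $\mu(p)\mid p^{d+1}$.
\end{mainthm}

For $d=2$ the two partitions give the two normal forms of
\cite[Theorem~A]{Hua26}.  For $d\ge3$ the theorem answers the second problem
in \cite[Section~9.3]{Hua26}.

Here is the proof in outline.  Place the unimodular vertex at the origin.  On
each coordinate axis $p$ has a single root, which we scale to $-1$.  The main
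step shows that $p$ becomes weighted homogeneous when $x_i$ is traded for the
variable $1+x_i$.  The reason is that a monomial of the wrong degree would
produce a term of $\mu(p)$ that GEC forbids and that nothing can cancel.
Euler's relation then gives integers $L_i$ and $q_{ij}$, with $q_{ii}=1$,
such that
\[
 \partial_ip+\sum_jq_{ij}x_j\partial_jp=L_ip\qquad(1\le i\le d).
\]
Taking commutators yields $q_{ij}\partial_jp=q_{ji}\partial_ip$.  Hence
$\partial_i\log p=L_i/(1+\sum_jq_{ji}x_j)$, which integrates to
\eqref{eq:product}.

\subsection{K\"ahler--Einstein metrics with torus symmetry}

We normalize the Fubini--Study form as
$\omega_{\FS}=\sqrt{-1}\,\partial\bar\partial\log\|\cdot\|^2$, so that its
Einstein constant on $\mathbb P^n$ is $n+1$.  A map to projective space is
\emph{full} if no hyperplane contains its image.  Given $I_j$ and $m_j$ as
above, put $n_j=|I_j|$ and
\[
 \Pi=\prod_j\mathbb P^{n_j},\qquad
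 \omega_{\mathbf m}=\sum_jm_j\,\mathrm{pr}_j^*\omega_{\FS},\qquad
 N_{\mathbf m}=\prod_j\binom{n_j+m_j}{n_j}-1.
\]
The Veronese--Segre embedding
$\iota_{\mathbf m}\colon\Pi\to\mathbb P^{N_{\mathbf m}}$ is given on the chart
$\C^d\subset\Pi$ by
\begin{equation}
 \iota_{\mathbf m}(z)=[\sqrt{M_\alpha}\,z^\alpha]_{M_\alpha\ne0},
 \qquad\text{where}\quad
 \sum_\alpha M_\alpha x^\alpha=\prod_j\Bigl(1+\sum_{i\in I_j}x_i\Bigr)^{m_j}.
 \label{eq:veronese}
\end{equation}
It induces $\omega_{\mathbf m}$, which is Einstein with constant $\lambda$
precisely when
\begin{equation}
 \lambda m_j=n_j+1\qquad(1\le j\le k).
 \label{eq:matching}
\end{equation}
Note that \eqref{eq:matching} forces $\lambda>0$.

\begin{mainthm}[Compact toric rigidity]
\label{thm:B}
Let $\varphi\colon X\to\mathbb P^s$ be a full holomorphic immersion of a
smooth compact toric $d$-fold, and assume that
$\omega=\varphi^*\omega_{\FS}$ satisfies $\Ric(\omega)=\lambda\omega$ with
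$\lambda\in\R$.  Then there are data satisfying \eqref{eq:matching}, with
$s=N_{\mathbf m}$, and a torus-equivariant identification $X\simeq\Pi$ under
which
\[
 \varphi=U\circ\iota_{\mathbf m}\circ F,\qquad
 \omega=F^*\omega_{\mathbf m},\qquad
 \varphi^*\mathcal O(1)\simeq\boxtimes_j\mathcal O_{\mathbb P^{n_j}}(m_j)
\]
for some $F\in\Aut^0(X)$ and $U\in\operatorname{PU}(s+1)$.  One can take
$F=\id$ if the compact torus of $X$ preserves $\omega$.  Conversely, all
immersions of this form induce Einstein metrics.
\end{mainthm}

Our argument takes place at a single fixed point.  The local classification
conjectured by Manno and Salis \cite{MS26} is therefore a corollary of the
same proof.

\begin{maincor}[Local and univalent rigidity]
\label{cor:C}
Let $(Y,\omega)$ be a connected K\"ahler $d$-fold with
$\Ric(\omega)=\lambda\omega$ and a full K\"ahler immersion
$\varphi\colon Y\to\mathbb P^s$.  Assume that the compact torus $T^d$ acts
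effectively on $Y$ by holomorphic isometries and fixes a point.  Then
$(Y,\omega)$ is locally holomorphically isometric to a product
$(\Pi,\omega_{\mathbf m})$ satisfying \eqref{eq:matching}.  If $\varphi$ is
injective, it is holomorphically isometric to an open subset of that product.
\end{maincor}

\subsection{Exponential families on a finite set}

In \eqref{eq:main} the exponents are arbitrary real vectors.  We show by a
finite descent that the equation itself forces the configuration
\eqref{eq:vertex}, for some basis of $\R^d$.  Theorem~\ref{thm:A} then gives
the following result with no geometry.

\begin{mainthm}[Multinomial rigidity]
\label{thm:D}
For a given $\lambda\in\R$, equation \eqref{eq:main} holds with some $C>0$
and $b\in\R^d$ if and only if
\begin{equation}
 Z(\theta)=Ke^{\langle v,\theta\rangle}\prod_{j=1}^k
 \Bigl(1+\sum_{i\in I_j}\gamma_ie^{\langle u_i,\theta\rangle}\Bigr)^{m_j}
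 \label{eq:Z-product}
\end{equation}
for a basis $u_1,\ldots,u_d$ of $\R^d$, a vector $v$, constants
$K,\gamma_i>0$, and a partition $(I_j)$ and positive integers $m_j$
satisfying \eqref{eq:matching}.  Thus, up to affine changes of statistic, the
minimal finite-support natural exponential families whose Jeffreys prior is a
proper Diaconis--Ylvisaker prior are the products of multinomial families in
which the ratio of the number $n_j+1$ of categories to the number $m_j$ of
trials is the same for all factors.
\end{mainthm}

\subsection{Organization}

Section~\ref{sec:det} sets up the determinant expansion, and
Section~\ref{sec:classification} proves Theorem~\ref{thm:A}.
Sections~\ref{sec:geometry} and~\ref{sec:statistics} treat the geometric and
the statistical applications, and can be read in either order.
Section~\ref{sec:comparison} compares the proof with earlier ones and records
its limits.

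\section{Monge--Amp\`ere determinants and initial monomials}
\label{sec:det}

We need two classical tools: the Cauchy--Binet formula, and the greedy
algorithm, which locates a term of that formula that cannot cancel.

Set $\Theta_0=\id$.  Since
$p\,\Theta_i\Theta_j\log p=\Theta_i\Theta_jp-(\Theta_ip)(\Theta_jp)/p$ for
$i,j\ge1$, taking a Schur complement gives
\begin{equation}
 \mu(p)=\det(\Theta_i\Theta_jp)_{0\le i,j\le d}.
 \label{eq:bordered}
\end{equation}
If $p=\sum_ac_ax^a$, this matrix equals
$\sum_ac_ax^a\,\widetilde a\,\widetilde a\tp$, where $\widetilde a$ is the
column vector $(1,a)$.  For any $v_1,\ldots,v_n\in\R^{d+1}$ and any functions
$h_1,\ldots,h_n$, the Cauchy--Binet formula reads
\begin{equation}
 \det\Bigl(\sum_\nu h_\nu v_\nu v_\nu\tp\Bigr)
 =\sum_B\det(v_\nu:\nu\in B)^2\prod_{\nu\in B}h_\nu,
 \label{eq:CB}
\end{equation}
where $B$ runs over the index sets of bases of $\R^{d+1}$.  The resulting
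expansion of $\mu(p)$ is found in \cite[Theorem~2.2]{KS96} and
\cite[Lemma~3.6]{DS26}.

Give the variables real weights, of either sign, that are linearly
independent over $\Q$.  We call such weights \emph{generic}; they assign
distinct weights to distinct Laurent monomials.  Let $\ini(h)$ be the
lightest monomial of a nonzero polynomial $h$, without its coefficient.  The
map $\ini$ is multiplicative, so it extends to nonzero rational functions.
By the weight of $h$ we mean that of $\ini(h)$.  If one term of a finite sum
of rational functions is strictly lighter than all the others, then it
supplies the initial monomial of the sum, as one sees by clearing
denominators.

The next lemma is the optimality of the greedy basis \cite{Gal68,Edm71}, with
one harmless tie allowed.

\begin{lemma}[Greedy basis]
\label{lem:greedy}
Let $v_1,\ldots,v_n$ span $\R^{d+1}$, with $v_1,v_2$ linearly independent.
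Let $h_1,\ldots,h_n$ be nonzero rational functions of weights
$w_1\le w_2<w_3<\cdots<w_n$.  Then
\[
 \ini\det\Bigl(\sum_\nu h_\nu v_\nu v_\nu\tp\Bigr)=\prod_{\nu\in G}\ini(h_\nu),
 \qquad G=\{\nu:v_\nu\notin\Span(v_1,\ldots,v_{\nu-1})\}.
\]
\end{lemma}

\begin{proof}
The set $G=\{g_0<\cdots<g_d\}$ indexes a basis, and $g_0=1$, $g_1=2$.  Let
$B=\{b_0<\cdots<b_d\}$ index a different basis.  The vectors
$v_1,\ldots,v_{b_i}$ have rank at least $i+1$, so $g_i\le b_i$ for all $i$.
The inequality is strict for some $i\ge1$, because $b_0>1$ implies $b_1>2$.
For that $i$ we have $w_{g_i}<w_{b_i}$.  Hence the term of \eqref{eq:CB}
indexed by $G$ is strictly lighter than every other term.
\end{proof}

\section{Classification of the polynomial}
\label{sec:classification}

We prove Theorem~\ref{thm:A} in three steps: restriction to an axis, weighted
homogeneity, and recovery of the factors.

Call $p\in\C[x_1,\ldots,x_d]$ \emph{admissible} if $p(0)\ne0$ and
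$\partial_ip(0)\ne0$ for all $i$.  Under \eqref{eq:vertex}, the polynomial
$x^{-v}p$ is admissible in the variables $x^{u_1},\ldots,x^{u_d}$.  This
reduction preserves GEC: a monomial factor does not affect the logarithmic
Hessian, and the change of variables acts on it by a congruence of
determinant $\pm1$.  Until Theorem~\ref{thm:A} is proved, we therefore assume
that $p$ is admissible and that $\mu(p)\mid p^N$.

For any polynomial $p$ and any $i\ge1$, row $i$ of the matrix in
\eqref{eq:bordered} is divisible by $x_i$.  Hence
\[
 J=J(p)=\frac{\mu(p)}{x_1\cdots x_d}
\]
is a polynomial.  When working with the first axis we write $x=x_1$ and
$y=(x_2,\ldots,x_d)$.

\subsection{Restriction to an axis}

The first step is known in substance; see
\cite[Theorem~3.14 and Propositions~4.1 and~4.3]{DS26}, and \cite{MS22} for
the Einstein equation.  We include a direct proof.

\begin{lemma}[One root on each axis]
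\label{lem:axis}
The polynomial $J$ divides $p^N$ in $\C[x_1,\ldots,x_d]$.  Moreover, there
are $\xi,c_1,\ldots,c_d\in\C^*$ and integers $L\ge1$, $q_2,\ldots,q_d$ with
\[
 p(x,0)=c_1(x-\xi)^L,\qquad
 \partial_jp(x,0)=c_j(x-\xi)^{L-q_j}\quad(2\le j\le d).
\]
\end{lemma}

\begin{proof}
Put $f(x)=p(x,0)$ and $u=xf'/f$.  In \eqref{eq:bordered}, divide row $i$ by
$x_i$ for each $i\ge1$, and set $y=0$.  For $j\ge2$, the only entry left in
column $j$ is the diagonal entry $\partial_jp(x,0)$.  The remaining
$2\times2$ block has determinant $f\,(xf')'-xf'^2=f^2u'$.  Thus
\begin{equation}
 J(x,0)=f^2u'\prod_{j\ge2}\partial_jp(x,0).
 \label{eq:axis}
\end{equation}
In particular $J(0)=p(0)\prod_i\partial_ip(0)\ne0$.  So no variable divides
$J$, and the Laurent divisibility $J\mid p^N$ holds in the polynomial ring.
By \eqref{eq:axis}, the polynomials $f^2u'$ and $\partial_jp(x,0)$ divide
$f^N$.  It remains to show that $f$ has only one root.

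Let $L=\deg f\ge1$, and let $h$ be the squarefree part of $f$.  As
$f(0)\ne0$, the function $u$ has a simple pole at each root of $f$.  So
$u=L+g/h$, with $g$ coprime to $h$ and $\deg g<\deg h$.  The polynomial
$h^2u'=g'h-gh'$ does not vanish at the roots of $h$.  It does not vanish
elsewhere either, since $f^2u'\mid f^N$.  It is therefore constant.  But its
degree is $\deg g+\deg h-1$, because $\deg g\ne\deg h$.  Hence $\deg h=1$.
\end{proof}

The lemma applies to each axis.  Rescaling a variable commutes with the
operators $\Theta_i$, so we may assume that the root on every axis is $-1$.

\subsection{Weighted homogeneity}

Put $t=1+x$ and expand
\[
 p=\sum_{(r,\alpha)\in S}c_{r\alpha}\,t^ry^\alpha,\qquad c_{r\alpha}\ne0.
\]
In this subsection, monomials and weights refer to the variables $(t,y)$.  By
Lemma~\ref{lem:axis}, the only monomial of $p$ free of $y$ is $t^L$, and
those linear in $y$ are the $t^{L-q_j}x_j$.

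We first rewrite $\mu(p)$ in these variables.  With $D=t\,\partial_1$,
\[
 \Theta_1=\frac xt\,D,\qquad
 \Theta_1^2p=\frac{x^2}{t^2}\Bigl(D^2p+\frac{Dp}x\Bigr).
\]
Take the factor $x/t$ out of row $1$ and out of column $1$ in
\eqref{eq:bordered}.  What remains is the same kind of matrix for the
variables $(t,y)$, with $Dp/x$ added to one diagonal entry:
\begin{equation}
 \boxed{\;
 \frac{t^2}{x}\,x_2\cdots x_d\,J
 =\det\Bigl(\sum_{(r,\alpha)\in S}c_{r\alpha}t^ry^\alpha\,
 v_{r\alpha}v_{r\alpha}\tp+\frac{Dp}{x}\,\varepsilon\varepsilon\tp\Bigr),\;}
 \label{eq:shift}
\end{equation}
where $v_{r\alpha}=(1,r,\alpha)$ and $\varepsilon=(0,1,0,\ldots,0)$.  The
translation thus costs only one extra vector in the Cauchy--Binet formula.

\begin{lemma}[The second monomial]
\label{lem:second}
Let $d\ge2$.  If $\ini(p)=t^L$ for some generic weights, then the second
lightest monomial of $p$ for those weights is linear in $y$.
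\end{lemma}

\begin{proof}
The vectors in \eqref{eq:shift} are pairwise independent, and they span
$\R^{d+1}$ because $J\ne0$.  Order them by the weights of their scalar
factors.  We have $\ini(Dp)=t^L$, while $\ini(x)=\ini(t-1)$ is $1$ or $t$.
So $\ini(Dp/x)$ is $t^L$ or $t^{L-1}$.  As $t^{L-1}$ does not occur in $p$,
the only possible tie is between $\varepsilon$ and $v_{L0}$, and then these
are the first two vectors.  Lemma~\ref{lem:greedy} therefore applies.  The
initial monomial of the right side of \eqref{eq:shift} is the product of the
$d+1$ initial monomials attached to the greedy basis.

Since $J\mid p^N$ in $\C[t,y]$, the monomial $\ini(J)$ divides $t^{LN}$.  So
the initial monomial of the left side has degree $d-1$ in $y$.  Among the
$d+1$ factors on the right, only those attached to $v_{L0}$ and $\varepsilon$
can be free of $y$.  At least $d-1$ factors thus have positive degree in $y$,
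and so none has degree greater than one.

The second lightest monomial of $p$ involves $y$.  Its vector can be preceded
only by $v_{L0}$ and $\varepsilon$, whose last $d-1$ coordinates vanish.
Hence it belongs to the greedy basis, and its degree in $y$ is one.
\end{proof}

\begin{proposition}[Weighted homogeneity]
\label{prop:homogeneous}
Every $(r,\alpha)\in S$ satisfies $r+\sum_{j\ge2}q_j\alpha_j=L$.
\end{proposition}

\begin{proof}
Put $e(r,\alpha)=r+\sum_jq_j\alpha_j-L$ and $|\alpha|=\sum_j\alpha_j$.  We
know that $e$ vanishes at the points of $S$ with $|\alpha|\le1$.  If it does
not vanish on all of $S$, there is a sign $\sigma=\pm1$ for which
\[
 \rho_0=\max\bigl\{\sigma e(r,\alpha)/|\alpha|:
 (r,\alpha)\in S,\ \alpha\ne0\bigr\}>0.
\]
For $\rho>\rho_0$, give $t$ the weight $-\sigma$, and give $x_j$ the weight
$\rho-\sigma q_j$ for $j\ge2$.  The weight of $t^ry^\alpha$ then exceeds that
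of $t^L$ by
\[
 \rho|\alpha|-\sigma e(r,\alpha).
\]
This excess is positive for every monomial of $p$ other than $t^L$, and it
equals $\rho$ for those linear in $y$.  For a monomial attaining the maximum
it equals $(\rho-\rho_0)|\alpha|$, which is less than $\rho$ when $\rho$ is
close to $\rho_0$.  These finitely many strict inequalities survive a small
perturbation to generic weights.  Then $t^L$ is the lightest monomial and the
second lightest is not linear in $y$, contradicting Lemma~\ref{lem:second}.
\end{proof}

\subsection{Recovery of the factors}

Each axis has now given us one linear differential equation for $p$.
Together these equations determine it.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:homogeneous} to the $i$th axis.  Denote the
integers of Lemma~\ref{lem:axis} by $L_i$ and $q_{ij}$ $(j\ne i)$, and set
$q_{ii}=1$.  Euler's relation for a weighted homogeneous polynomial becomes
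\begin{equation}
 V_ip=L_ip,\qquad V_i=\partial_i+\sum_{j=1}^dq_{ij}x_j\partial_j.
 \label{eq:euler}
\end{equation}
Since $p$ is an eigenvector of each $V_i$, it is annihilated by
$[V_i,V_j]=q_{ji}\partial_i-q_{ij}\partial_j$.  Substituting
$q_{ij}\partial_jp=q_{ji}\partial_ip$ into \eqref{eq:euler} gives
\[
 \ell_i\,\partial_ip=L_ip,\qquad \ell_i=1+\sum_{j=1}^dq_{ji}x_j.
\]
As $\partial_i\ell_i=1$, the quotient $p/\ell_i^{L_i}$ is independent of
$x_i$.  It is a polynomial, namely the coefficient of $x_i^{L_i}$ in $p$.  So
$\ell_i$ is, up to a scalar, the only irreducible factor of $p$ that involves
$x_i$.  Thus all irreducible factors of $p$ are affine with nonzero constant
term, and each variable occurs in exactly one of them.  Undoing the rescaling
of the variables, we find that the admissible polynomial $p$ has the form
\eqref{eq:product}.

Conversely, let $p$ be as in \eqref{eq:product}, and put
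$f_j=1+\sum_{i\in I_j}\gamma_ix_i$.  In the $n_j$ variables of $f_j$, the
expansion \eqref{eq:CB} has a single term, and
$\mu(f_j)=\prod_{i\in I_j}\gamma_ix_i$.  The logarithmic Hessian of $p$ is
block diagonal, with $j$th block $m_j$ times that of $f_j$.  Therefore
\begin{equation}
 J(p)\prod_jf_j^{\,n_j+1}
 =\Bigl(\prod_i\gamma_i\prod_jm_j^{n_j}\Bigr)p^{d+1},
 \label{eq:model}
\end{equation}
and $\mu(p)\mid p^{d+1}$ in the Laurent ring.
\end{proof}

Both applications use the classification in the following form.

\begin{corollary}[Polynomial solutions of the Einstein equation]
\label{cor:einstein}
Let $p$ be an admissible polynomial with nonnegative coefficients, and let
$\lambda\in\R$.  If $J(p)/p^{d+1-\lambda}$ is a positive constant on a
nonempty open subset of $\R_{>0}^d$, then $p$ has the form \eqref{eq:product}
with $K,\gamma_i>0$, and \eqref{eq:matching} holds.  Conversely, for such $p$
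this quotient is a positive constant on all of $\R_{>0}^d$.
\end{corollary}

\begin{proof}
Logarithmic differentiation gives the polynomial identities
\[
 p\,\partial_iJ=(d+1-\lambda)J\,\partial_ip.
\]
Let $h$ be an irreducible factor of $J$ of multiplicity $n$, and choose $i$
with $\partial_ih\ne0$.  Then $h^n$ divides the right side but not
$\partial_iJ$, so $h\mid p$.  Hence $p$ satisfies GEC.  Being admissible, it
has the form \eqref{eq:product} with no change of coordinates, by the proof
above.  Its constant and linear coefficients show that $K,\gamma_i>0$.  By
\eqref{eq:model}, the quotient $J/p^{d+1-\lambda}$ is a positive multiple of
$\prod_jf_j^{\lambda m_j-n_j-1}$.  The $f_j$ involve disjoint sets of
variables, so this product is constant on an open set exactly when
\eqref{eq:matching} holds.
\end{proof}

\section{The K\"ahler--Einstein application}
\label{sec:geometry}

We identify the immersion near one fixed point and then continue
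analytically.  That Calabi's diastasis \cite{Cal53} at such a point is the
logarithm of a polynomial in the $|z_i|^2$ is known; it is the starting point
of \cite{Sal17,MS22,MS26}.  We reprove it in a form that also yields the
unitary transformation.

\begin{proposition}[Factorization of the immersion]
\label{prop:factorization}
Under the hypotheses of Corollary~\ref{cor:C}, there are data satisfying
\eqref{eq:matching} with $s=N_{\mathbf m}$, an element
$U\in\operatorname{PU}(s+1)$, and a torus-equivariant local biholomorphism
$H\colon Y\to\Pi$ such that $\varphi=U\circ\iota_{\mathbf m}\circ H$.
\end{proposition}

\begin{proof}
Let $o$ be the fixed point.  We linearize the action by Cartan's averaging:
if $\zeta$ is a holomorphic chart with values in $T_oY$, $\zeta(o)=0$, and
$d\zeta_o=\id$, then $\int_{T^d}(dg_o)^{-1}\circ\zeta\circ g\,dg$ is an
equivariant chart near $o$.  So there are holomorphic coordinates $z$
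centered at $o$ in which the torus acts diagonally.  An element acting
trivially near $o$ acts trivially on $Y$.  The resulting homomorphism
$T^d\to(S^1)^d$ is therefore injective, hence an isomorphism.

Near $o$, choose a holomorphic lift
$\widetilde\varphi=\sum_\alpha v_\alpha z^\alpha$ of $\varphi$ to $\C^{s+1}$
with $\|v_0\|=1$.  After dividing it by
$\langle\widetilde\varphi,v_0\rangle$, we have $v_\alpha\perp v_0$ for
$\alpha\ne0$, and
\[
 \|\widetilde\varphi\|^2
 =1+\sum_{\alpha,\beta\ne0}\langle v_\alpha,v_\beta\rangle z^\alpha\bar z^\beta.
\]
Thus $\log\|\widetilde\varphi\|^2$ is a potential for $\omega$ whose Taylor
series has no holomorphic or antiholomorphic terms.  Two potentials differ by
a pluriharmonic function, so there is only one such potential, and it is
torus-invariant.  It follows that $\langle v_\alpha,v_\beta\rangle=0$ for
$\alpha\ne\beta$.  Only finitely many $v_\alpha$ are therefore nonzero, and
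by fullness they form an orthogonal basis of $\C^{s+1}$.  Hence
\[
 \|\widetilde\varphi\|^2=p(|z_1|^2,\ldots,|z_d|^2),\qquad
 p=\sum_\alpha\|v_\alpha\|^2x^\alpha.
\]
The polynomial $p$ is admissible because $\varphi$ is an immersion at $o$.

With $x_i=|z_i|^2$, we have
$z_i\bar z_j\partial_{z_i}\partial_{\bar z_j}\log p=\Theta_i\Theta_j\log p$.
The determinant of the metric is therefore $J(p)/p^{d+1}$, and the Einstein
equation says that $\log(J(p)/p^{d+1-\lambda})$ is pluriharmonic near $o$.
Being a power series in the $|z_i|^2$, it is constant.  By
Corollary~\ref{cor:einstein}, condition \eqref{eq:matching} holds, and after
rescaling the $z_i$ we have $\|v_\alpha\|^2=M_\alpha$ in the notation of
\eqref{eq:veronese}.  Counting the nonzero $v_\alpha$ gives
$s=N_{\mathbf m}$.  The unitary matrix $U$ with columns
$v_\alpha/\|v_\alpha\|$ satisfies $\varphi=U\circ\iota_{\mathbf m}\circ z$
near $o$.

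By the identity theorem, $\varphi$ maps all of $Y$ into the projective
submanifold $U\iota_{\mathbf m}(\Pi)$.  So
$H=(U\circ\iota_{\mathbf m})^{-1}\circ\varphi$ is a holomorphic immersion
between manifolds of equal dimension.  It is equivariant near $o$, where it
equals $z$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The local biholomorphism $H$ satisfies $H^*\omega_{\mathbf m}=\omega$.  If
$\varphi$ is injective, then so is $H$, which is then an open embedding.
\end{proof}

In Theorem~\ref{thm:B} the given torus need not preserve the metric.  We deal
with this as in \cite[Lemma~2.8]{DS26} and \cite{Hua26}, by two classical
theorems.  On a compact K\"ahler--Einstein manifold $X$, the identity
component of the group of holomorphic isometries is a maximal compact
subgroup of $\Aut^0(X)$ \cite[Theorem~3]{Cal85}.  In a connected Lie group,
any compact subgroup is conjugate to a subgroup of any given maximal compact
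subgroup \cite[Chapter~XV, Theorem~3.1]{Hoc65}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The compact torus $T^d$ of $X$ acts effectively and has a fixed point.  By
the two theorems just quoted, there is $g\in\Aut^0(X)$ such that $gT^dg^{-1}$
preserves $\omega$.  We take $g=\id$ if $T^d$ already does.  Then $g^*\omega$
is $T^d$-invariant, and Proposition~\ref{prop:factorization} gives
$\varphi\circ g=U\circ\iota_{\mathbf m}\circ H$.  As $X$ is compact, $H$ is a
covering of the simply connected manifold $\Pi$, hence an isomorphism.

Identify $X$ with $\Pi$ by $H$, and put $F=g^{-1}$.  This gives the formulas
for $\varphi$ and $\omega$.  The formula for $\varphi^*\mathcal O(1)$ follows
because $F$ is isotopic to the identity and so acts trivially on
$\operatorname{Pic}(\Pi)=H^2(\Pi,\Z)$.  The converse holds because
$\omega_{\mathbf m}$ is Einstein under \eqref{eq:matching}.
\end{proof}

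\section{Exponential families with finite support}
\label{sec:statistics}

To prove Theorem~\ref{thm:D}, we must show that $Z$ comes from an admissible
polynomial.  Here the positivity of the $c_a$ does the work, since it
prevents all cancellation in the Cauchy--Binet formula.

\begin{lemma}[Automatic integrality]
\label{lem:integrality}
If \eqref{eq:main} holds, there are $v\in A$ and a basis $u_1,\ldots,u_d$ of
$\R^d$ such that $b=\lambda v+u_1+\cdots+u_d$ and
\[
 \{v,v+u_1,\ldots,v+u_d\}\subset A
 \subset v+\Z_{\ge0}u_1+\cdots+\Z_{\ge0}u_d.
\]
\end{lemma}

\begin{proof}
Choose a linear functional $w$ that is injective on $A$, and let $v$ minimize
it on $A$.  Replacing $A$ by $A-v$ replaces $b$ by $b-\lambda v$.  So we may
assume that $v=0$ and $w>0$ on $A\setminus\{0\}$.  Let $\Gamma$ be the
additive monoid generated by $A$, and put $\kappa=d+1-\lambda$.

Formulas \eqref{eq:bordered} and \eqref{eq:CB} hold for real exponents, with
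$x_i=e^{\theta_i}$.  They give
\[
 W:=e^{-\langle b,\theta\rangle}Z^{d+1}\det\nabla^2\psi
 =\sum_{\beta\in E}h_\beta e^{\langle\beta,\theta\rangle},\qquad h_\beta>0,
\]
where
\[
 E=\Bigl\{\sum_{a\in B}a-b:
 B\subset A\text{ is an affine basis of }\R^d\Bigr\}
\]
is finite and nonempty.  Set $h_\beta=0$ for $\beta\notin E$.  By
\eqref{eq:main}, $W=CZ^\kappa$, so $Z\nabla W=\kappa W\nabla Z$.  Comparing
the coefficients of $e^{\langle\beta,\theta\rangle}$ in this identity of
finite sums gives
\[
 c_0h_\beta\,\beta
 =\sum_{a\in A\setminus\{0\}}c_ah_{\beta-a}\bigl((\kappa+1)a-\beta\bigr).
\]
Thus for each nonzero $\beta\in E$ there is $a\in A\setminus\{0\}$ with
$\beta-a\in E$.  Each such step lowers $w$, so repeating it must end at $0$.
Therefore
\begin{equation}
 0\in E\subset\Gamma.
 \label{eq:descent}
\end{equation}

Since $0\in E$, some affine basis $B\subset A$ has sum $b$.  It contains $0$.
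Otherwise we could exchange a suitable $a\in B$ for $0$ and obtain
$-a\in E\subset\Gamma$, although $w\ge0$ on $\Gamma$.  Write
$B=\{0,u_1,\ldots,u_d\}$.

Now let $a\in A\setminus\{0\}$, and choose $i$ such that the
$u_i$-coordinate of $a$ is nonzero.  Exchanging $u_i$ for $a$ gives an affine
basis, so $a-u_i\in E\subset\Gamma$.  Hence $a$ is the sum of $u_i$ and of
points of $A$ at which $w$ is at most $w(a)-w(u_i)<w(a)$.  Induction on
$w(a)$ gives $a\in\sum_i\Z_{\ge0}u_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that either \eqref{eq:main} or \eqref{eq:Z-product} holds.  Using
Lemma~\ref{lem:integrality} in the first case, we can write
$Z=e^{\langle v,\theta\rangle}p(x)$, where $x_i=e^{\langle u_i,\theta\rangle}$
and $p$ is admissible with nonnegative coefficients.  By the chain rule,
\[
 \det\nabla^2\psi
 =\det(u_1,\ldots,u_d)^2\,\frac{J(p)}{p^{d+1-\lambda}}\,
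 \exp\{\langle\lambda v+u_1+\cdots+u_d,\theta\rangle-\lambda\psi\}.
\]
In the first case $b=\lambda v+\sum_iu_i$, so $J(p)/p^{d+1-\lambda}$ is a
positive constant, and Corollary~\ref{cor:einstein} gives
\eqref{eq:Z-product} and \eqref{eq:matching}.  In the second case the
converse part of that corollary gives \eqref{eq:main}.

It remains to translate this into statistical terms.  The Jeffreys density is
$(\det\nabla^2\psi)^{1/2}$, and a Diaconis--Ylvisaker density is proportional
to $\exp\{\tau(\langle\eta,\theta\rangle-\psi)\}$ with $\tau>0$.  The two are
proportional exactly when \eqref{eq:main} holds with $\lambda=2\tau$ and
$b=\lambda\eta$, and we have seen that \eqref{eq:main} forces $\lambda>0$.
The prior is then proper.  Indeed, by \eqref{eq:model} its mass is a constant
times a product of Dirichlet integrals
\[
 \int_{\R_{>0}^n}\frac{(x_1\cdots x_n)^{-1/2}\,dx}{(1+x_1+\cdots+x_n)^{(n+1)/2}},
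\]
all of whose $n+1$ parameters equal $1/2$, so that they converge.  Finally,
in the affine coordinates with origin $v$ and basis $(u_i)$, the function
\eqref{eq:Z-product} is a multiple of the Laplace transform of a product of
multinomial laws.  The $j$th law has $n_j+1$ categories and $m_j$ trials, and
the $\gamma_i$ only select a member of the family.
\end{proof}

\section{Comparisons, limitations, and open problems}
\label{sec:comparison}

We finish by saying what the proof shares with earlier work, what it removes,
and what it leaves open.

\subsection{Comparison with the proof of Huang}

The two proofs share the Cauchy--Binet formula, the one-variable analysis of
Lemma~\ref{lem:axis}, and the conjugation of the torus in
Theorem~\ref{thm:B}.  All three come from \cite{DS26} or earlier.  The
remaining steps of \cite{Hua26} are replaced as follows.

In rank two, Huang computes the order of $\mu(p)$ along the irreducible
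factors of $p$, using the logarithmic Gauss map.  He compares these orders
with self-intersection numbers on a toric surface, limits the number of edges
with Noether's formula and $(-1)$-curves, and treats triangles and
parallelograms separately.  Proposition~\ref{prop:homogeneous} and one
commutator take the place of these arguments.

To reach higher dimensions, he applies a criterion of Wiemeler and Yu--Masuda
to the two-faces of the polytope and shows that the resulting combinatorial
product is a lattice product.  He then recovers the metric by Bando--Mabuchi
uniqueness.  This stage has no counterpart here, because
Theorem~\ref{thm:A} already determines the coefficients in every rank.

For the local and statistical theorems, he constructs a compact toric
manifold by means of Hulin's completion theorem.
Proposition~\ref{prop:factorization} and Lemma~\ref{lem:integrality} avoid
that construction.  The nearest antecedent of Lemma~\ref{lem:integrality} is
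the vertex certificate \cite[Lemma~8.2]{Hua26}.  It also extracts a basis
from the Cauchy--Binet expansion, but it assumes integral exponents and a
smooth reflexive polytope.

As a result, Theorems~\ref{thm:A} and~\ref{thm:D} need only calculus, linear
algebra, and unique factorization.  Corollary~\ref{cor:C} adds elementary
complex analysis, and Theorem~\ref{thm:B} adds the two theorems on compact
subgroups quoted in Section~\ref{sec:geometry}.

\subsection{Limitations and open problems}

The method depends on a full torus and on finite sums.  Without symmetry, the
compact homogeneity conjecture has recently been proved for surfaces by
Caib\u ar and Loi \cite{CL26} and for threefolds by Lee \cite{Lee26}.  Lee
also obtains symmetries from weighted initial forms, in his case of the
polarized Einstein equation, but does so through a Poincar\'e inequality.
Our argument does not address the following questions.
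\begin{enumerate}
 \item Is there an algebraic construction of vector fields like the $V_i$ in
 \eqref{eq:euler} when the torus has dimension less than $d$?
 \item Which Laurent polynomials without a unimodular vertex satisfy
 $\mu(p)\mid p^N$?
 \item Which exponential families with infinite support satisfy
 \eqref{eq:main} when $d\ge2$?  This is the part of the question of Casalis
 left open in \cite{Hua26}.
\end{enumerate}

\paragraph{AI-use disclosure.}
The arguments and text of this paper were produced by Claude, an AI model.

\end{document}
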